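# An Adiabatic Theorem for Extended Systems with Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem for arbitrary finite range lattice systems whose modes are coupled to wide band fermionic reservoirs at zero temperature. It requires no gap, no regularity of the ground state, and no weak coupling. The error per site is a negative power of the logarithm of the running time, uniformly in the volume. We show that this logarithmic form cannot be improved. As an application, we obtain an upper bound on the lifetime of every metastable state of such a system.

## 1 Introduction

This paper establishes an adiabatic theorem for interacting systems that remains valid at critical points, at first order transitions, and in glassy phases. The obstacle in the last two situations is metastability, since the state being followed can stop being the ground state and yet survive for a long time. We show that reservoirs make every such state decay, and we bound the time this takes.

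Elgart and Hagedorn [8], and earlier Abou-Salem and Fröhlich [1], proved that a resonance is followed like a bound state when the driving time is short compared to its lifetime. Their results rest on upper bounds for the width. We study the opposite regime, which requires lower bounds.

The gapless theorem of Avron and Elgart [2] needs a smooth family of eigenprojections and is not uniform in the volume. The volume independent theorems of [3, 12] need a gap, and those of [10] treat weak driving. Results on zero temperature reservoirs, such as [7, 15], concern small systems at weak coupling. The cooling theorem of [21] concerns gapped, weakly interacting fermions. In the Markov approximation, a cold bath in general finds only a local minimum of the energy [5]. We use the full unitary dynamics, which includes tunneling out of such minima.

Santoro, Martoňák, Tosatti, and Car [17] argued that quantum annealing of a closed spin glass for time $T$ leaves a residual energy of order $(\log T)^{-\zeta}$. We prove an upper bound of this form for every finite range interaction, provided reservoirs are present.

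Section 1.1 states the adiabatic theorem, and Section 1.2 applies it to resonances. The proofs are in Section 2, and three technical lemmas are in the Appendix.

### 1.1 The Adiabatic Theorem

Let $\Lambda\subset\mathbb Z^d$ have $N<\infty$ sites. Each site carries $m$ channels $j=(x,\mu)$, with $\mu=1,\dots,m$. Let $\mathcal H$ be the antisymmetric Fock space over $\bigoplus_jL^2(\mathbb R_+,d\omega)$, and let
$$H_0=\sum_jH_j,\qquad H_j=\int_0^\infty\omega\,a_j^*(\omega)\,a_j(\omega)\,d\omega .$$
For real $f\in L^2(\mathbb R)$, write $f_t=f(\cdot-t)$ and $\hat f(\omega)=(2\pi)^{-1/2}\int e^{i\omega t}f(t)\,dt$. The self-adjoint fields $B_j(f)=\sqrt2\,(a_j(\hat f)+a_j^*(\hat f))$ satisfy
$$\{B_j(f),B_k(g)\}=2\delta_{jk}\langle f,g\rangle,\qquad e^{itH_0}B_j(f)e^{-itH_0}=B_j(f_t).\tag{1.1}$$
In particular, $\|B_j(f)\|=\|f\|$. Fix any $\Gamma>0$. The lattice system is generated by the Majorana operators
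$$\gamma_j=B_j(\varphi),\qquad \varphi(t)=\sqrt{2\Gamma}\,e^{\Gamma t}\,\mathbf 1(t<0).\tag{1.2}$$

Fix an integer range $r\ge1$. Let $\mathcal V$ be the set of interactions $V=\sum_{x\in\Lambda}v_x$, where $v_x$ is an even self-adjoint polynomial in the $\gamma_{(y,\mu)}$ with $|y-x|_\infty\le r$, and $\|v_x\|\le1$. We set
$$E(V)=\inf\sigma(H_0+V).$$

**Remarks**

1. By (1.1), $\{e^{itH_0}\gamma_je^{-itH_0},\gamma_j\}=2e^{-\Gamma|t|}$. Thus $H_0$ is the diagonal form of the Hamiltonian in which each mode tunnels, at rate $\Gamma$, into its own flat band of infinite width. This is the standard fermion bath model; see, *e.g.*, [11]. The operator $V$ is the Hamiltonian of the lattice system.

2. The Hubbard model has $m=4$. Every finite range spin $1/2$ system is included with $m=3$, by taking $\sigma_x^1=-i\gamma_{(x,2)}\gamma_{(x,3)}$ and its cyclic permutations. The bound on $\|v_x\|$ only fixes the unit of energy.

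Energy that has been radiated away should not count as an excitation of the lattice. The following quantity ignores it.

**Definition** The *residual energy* of a unit vector $\psi$ is
$$\mathrm{Res}(\psi,V)=\frac1N\,\sup_{W\in\mathcal V}\Big\{\langle\psi,(V-W)\psi\rangle-E(V)+E(W)\Big\}.\tag{1.3}$$

**Remarks**

1. The residual energy depends only on the reduced state of the lattice system. It lies in $[0,4]$, and it is at most $N^{-1}(\langle\psi,(H_0+V)\psi\rangle-E(V))$.

2. It measures how far that reduced state is from being tangent to the concave function $E$. Tangency is the usual thermodynamic description of equilibrium [14]. If $\sigma>0$ and $V\pm\sigma A\in\mathcal V$, then
$$\frac{E(V+\sigma A)-E(V)}{\sigma N}-\frac{\mathrm{Res}}{\sigma}\ \le\ \frac{\langle\psi,A\psi\rangle}{N}\ \le\ \frac{E(V)-E(V-\sigma A)}{\sigma N}+\frac{\mathrm{Res}}{\sigma}.$$
So when $\mathrm{Res}\to0$, the density of $A$ tends to its ground state value wherever the limiting energy density is differentiable in the direction $A$.

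We study
$$i\epsilon\,\dot\psi_\epsilon(s)=H(s)\,\psi_\epsilon(s),\qquad H(s)=H_0+V(s),\qquad\psi_\epsilon(0)=\psi_0,\tag{1.4}$$
for $s\in[0,1]$. We write $E(s)=E(V(s))$ and denote the excess energy per site by
$$\mathcal E(s)=N^{-1}\big(\langle\psi_\epsilon(s),H(s)\psi_\epsilon(s)\rangle-E(s)\big).$$

**Assumption 1** *The interaction $V(s)\in\mathcal V$ is twice continuously differentiable, with $\|\dot v_x(s)\|\le1$ and $\|\ddot v_x(s)\|\le1$.*

**Assumption 2** *The unit vector $\psi_0$ is in the domain of $H_0$, and $\langle\psi_0,H_0\psi_0\rangle\le\mathcal E_*N$.*

Assumption 2 holds with $\mathcal E_*=3$ whenever $\psi_0$ is in that domain and $\mathcal E(0)\le1$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$, $m$, $r$, $\Gamma$, and $\mathcal E_*$. They do not depend on $\Lambda$ or on the interaction.

**Theorem 1.1** *Suppose Assumptions 1 and 2 hold, and let $\zeta=\frac1{30(d+4)}$. Then for $0<\epsilon\le1/2$,*
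$$\int_0^1\mathrm{Res}(\psi_\epsilon(s),V(s))\,ds\ \le\ C\,|\log\epsilon|^{-\zeta},\tag{1.5}$$
$$\sup_{s\in[0,1]}|\mathcal E(s)-\mathcal E(0)|\ \le\ C\,|\log\epsilon|^{-\zeta/2}.\tag{1.6}$$

A system that starts at the ground state energy density therefore stays close to it. For any other admissible initial state, the lattice is near a ground state at most times, and the work per site approaches the change in the ground state energy per site.

For small $\Gamma$, we recover the ground state energy of the isolated lattice.

**Corollary 1.2** *If $\Gamma\le1$, then for every $s$,*
$$N^{-1}\big(\langle\psi_\epsilon(s),V(s)\psi_\epsilon(s)\rangle-\min\sigma(V(s))\big)\le\mathcal E(0)+C_1\sqrt\Gamma+C|\log\epsilon|^{-\zeta/2},$$
*where $C_1$ depends only on $d$, $m$, and $r$.*

**Proof** Combine $V(s)\le H(s)$, inequality (1.6), and Lemma 3.3. ∎

No uniform estimate can decay faster than every power of $|\log\epsilon|^{-1}$.

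**Theorem 1.3** *Let $d\ge2$ and $m\ge2$, and fix a sufficiently small $\Gamma$. For every sufficiently small $\epsilon$, there exist a set $\Lambda$, a path satisfying Assumption 1, and initial states with $\mathcal E(0)$ arbitrarily small, such that*
$$\mathcal E(1)\ \ge\ c\,|\log\epsilon|^{-2}.$$

**Remarks**

1. We have not optimized $\zeta$, and we do not determine the best exponent.

2. The reservoirs cannot be dropped. For the isolated Hamiltonian $(1-2s)\sum_x\sigma_x^3$, the initial ground state ends as the highest excited state. Our proof uses the particular form (1.2), and we do not treat other reservoirs.

### 1.2 The Application to Many-Body Resonances

Following [8], call an orthogonal projection $P$ *nearly spectral* for $H$ at energy $E$ if $\|(H-E)P\|\le\delta/2$. States in its range survive for times of order $1/\delta$, so $\delta$ plays the role of a width.

**Theorem 1.4** *Let $H=H_0+V$ with $V\in\mathcal V$.*

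1. *If $\psi_0$ satisfies Assumption 2, then for $T\ge2$,*
$$\frac1T\int_0^T\mathrm{Res}(e^{-itH}\psi_0,V)\,dt\ \le\ C\,(\log T)^{-\zeta}.$$
*In particular, for $0<\eta\le1$, the residual energy falls below $\eta$ before time $\exp(C\eta^{-1/\zeta})$.*

2. *Suppose $P$ is nearly spectral for $H$ at an energy $E\le\mathcal E_*N$. If its range contains a unit vector $\psi$ with $\mathrm{Res}(\psi,V)\ge\eta>0$, then*
$$\delta\ \ge\ \exp(-C\eta^{-1/\zeta}).$$

**Proof** Part 1 is (1.5) for a constant path, with $\epsilon=1/T$.

For part 2, we may assume $0<\delta\le1/4$. Then $\langle\psi,H_0\psi\rangle\le(\mathcal E_*+2)N$. For $0\le t\le T=\delta^{-1/2}$, we have $\|e^{-it(H-E)}\psi-\psi\|\le\delta^{1/2}$. The residual energy is Lipschitz in $\psi$ with constant $4$. Part 1 therefore gives $\eta\le4\delta^{1/2}+C|\log\delta|^{-\zeta}\le C|\log\delta|^{-\zeta}$. ∎

**Remarks**

1. Coleman's calculation [6] predicts a lifetime $\exp(c\,\eta^{-d})$ for a false vacuum of energy density $\eta$. Yin, Surace, and Lucas [20] proved a lower bound of this form for certain closed lattice models; see also [19]. Theorem 1.4 goes in the other direction, for systems with reservoirs and with a larger exponent.

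2. The theorem is a many-body analog of Burq's logarithmic decay of local energy outside an arbitrary obstacle [4]. For classical stochastic lattice dynamics at positive temperature, the corresponding qualitative statement is due to Holley [13].

## 2 Proofs

### 2.1 Proof of Theorem 1.1

A state with large residual energy can have its energy lowered by exchanging some block for a copy of the block's ground state. On the other hand, no operation of moderate size can lower the energy appreciably during a long period in which little radiation enters or leaves the block. Since the energy per site is bounded, most blocks are that quiet. We state these two facts as lemmas, deduce the theorem, and then prove the lemmas.

Cut $\mathbb Z^d$ into cubes of side $\ell$. Their non-empty intersections $Q$ with $\Lambda$ are the *blocks*. A site is *interior* if its $r$-neighborhood lies in one cube. By averaging over translates of the grid, we can arrange that at most $2drN/\ell$ sites of $\Lambda$ are not interior.

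Let $n_Q$ count the non-interior sites of $\Lambda$ within distance $r$ of $Q$. Let $V_Q$ be the sum of the $v_x$ over interior $x\in Q$. Denote the Fock space and free Hamiltonian of the channels in $Q$ by $\mathcal H_Q$ and $H_Q$, and put $E_Q(V)=\inf\sigma(H_Q+V_Q)$. Then
$$\sum_Qn_Q\le CN/\ell,\qquad \Big\|V-\sum_QV_Q\Big\|\le CN/\ell,\qquad\Big|E(V)-\sum_QE_Q(V)\Big|\le CN/\ell.\tag{2.1}$$

On $\mathcal H\otimes\mathcal H_Q$, we write $B_j(g)$ for $B_j(g)\otimes1$. We set $B_j'(g)=\Theta\otimes B_j(g)$, where $\Theta$ is the fermion parity. Primed and unprimed fields anticommute.

An *operation of size $q$* in $Q$ is a unitary operator
$$R=R_1\cdots R_p,\qquad R_i=\cos\vartheta_i+\sin\vartheta_i\,B_{j_i}(g_i)\,B'_{j_i}(g_i).$$
Here $p\le q$, the channels $j_i$ belong to $Q$, and the $g_i$ are real unit vectors with $\|g_i'\|_2\le q$ and $\|g_i\|_1\le q$. Since $\|[H_0+V,B_{j_i}(g_i)]\|\le Cq$, we have
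$$\|[H_0+V,R]\|\le Cq^2.\tag{2.2}$$
For unit vectors $\psi\in\mathcal D(H_0)$ and $\chi\in\mathcal D(H_Q)$, the energy change caused by $R$ is
$$\Delta(R,V,\psi,\chi)=\big\langle\psi\otimes\chi,\ R^*[H_0+V,R]\ \psi\otimes\chi\big\rangle .$$
The operator $H_0+V$ acts on the first factor only.

**Lemma 2.1** *There is an integer $C_0$, depending only on $m$, with the following property. Every block has an operation $R_Q$ of size $q=C_0\ell^{d+4}$, such that for all $V,W\in\mathcal V$, all $\psi$, and all $\chi$ of definite parity,*
$$\Delta(R_Q,V,\psi,\chi)\le\langle\chi,(H_Q+V_Q)\chi\rangle-E_Q(W)-\langle\psi,(V_Q-W_Q)\psi\rangle+C\big(|Q|/\ell+n_Q\big).$$

**Lemma 2.2** *Let $q\ge C$ be an integer, and let $L\ge\exp(q^{30})$. Let $V(t)\in\mathcal V$ be continuously differentiable, and let $\psi(t)$ be a normalized solution of $i\dot\psi=(H_0+V(t))\psi$ on $[0,L]$. Suppose that*
$$\langle\psi(t),H_Q\psi(t)\rangle\le\sqrt L\qquad\text{for } t=0\text{ and }t=L.\tag{2.3}$$
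*Put $\varrho(t)=\sqrt{2/L}\,\sin(\pi t/L)\,\mathbf 1(0\le t\le L)$. Then for every operation $R$ of size $q$ in $Q$ and every $\chi$,*
$$\int\varrho(t)^2\,\Delta(R,V(t),\psi(t),\chi)\,dt\ \ge\ -C/q .$$

We now prove the theorem. It suffices to consider small $\epsilon$. Take $L=\epsilon^{-1/2}$, and let $\ell$ be the largest integer for which $q=C_0\ell^{d+4}$ satisfies $\exp(q^{30})\le L$. Then $\ell\ge c|\log\epsilon|^\zeta$.

Write $\langle\cdot\rangle$ for expectations in the solution of (1.4). We have
$$\frac{d}{ds}\langle H(s)\rangle=\langle\dot V(s)\rangle,\tag{2.4}$$
so $\langle H_0\rangle\le(\mathcal E_*+3)N$ at all times.

Use the physical time $t=s/\epsilon$, and fix a window $[t_*,t_*+L]\subset[0,1/\epsilon]$. In this window, each $v_x$ changes by at most $\epsilon L\le1/\ell$. Since $H_Q+V_Q$ commutes with parity, we can choose $\chi_Q$ of definite parity so that, throughout the window,
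$$\langle\chi_Q,(H_Q+V_Q)\chi_Q\rangle\le E_Q(V)+3|Q|/\ell .$$
We sum Lemma 2.1 over blocks, use (2.1), and take the supremum over $W$. At every time in the window, this gives
$$N\,\mathrm{Res}\ \le\ -\sum_Q\Delta(R_Q,V,\psi_\epsilon,\chi_Q)+CN/\ell .$$
At most $CN/\sqrt L$ blocks violate (2.3) at an end of the window. We use (2.2) for those blocks and Lemma 2.2 for the others. Hence
$$\int\varrho(t-t_*)^2\,\mathrm{Res}\ dt\ \le\ C/q+Cq^2/\sqrt L+C/\ell\ \le\ C/\ell .$$
Now integrate over $t_*\in[0,\epsilon^{-1}-L]$. Each $t\in[L,\epsilon^{-1}-L]$ receives weight one. So $\int_0^1\mathrm{Res}\,ds\le C/\ell+8\epsilon L$, which proves (1.5).

Next, take $W=V(s\pm\sigma)$ in (1.3). For $\sigma\le s\le1-\sigma$, Taylor's formula gives
$$\frac{E(s+\sigma)-E(s)}\sigma-N\Big(\frac{\mathrm{Res}}\sigma+\sigma\Big)\le\langle\dot V(s)\rangle\le\frac{E(s)-E(s-\sigma)}\sigma+N\Big(\frac{\mathrm{Res}}\sigma+\sigma\Big).$$
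The function $E(s)$ is Lipschitz with constant $N$, and $|\langle\dot V\rangle|\le N$. Integrating and using (2.4) and (1.5), we find
$$|\mathcal E(s)-\mathcal E(0)|\le C\big(\sigma+\sigma^{-1}|\log\epsilon|^{-\zeta}\big).$$
The choice $\sigma=|\log\epsilon|^{-\zeta/2}$ yields (1.6). ∎

**Proof of Lemma 2.1** We exchange the lattice modes together with the nearby parts of their reservoirs. The exchange is turned off gradually, as in the IMS localization formula.

Let $h_0,h_1,\dots$ be the Hermite functions, and let $k=\ell^4$. Extend $\varphi$ from the negative axis by a linear function that falls to zero on $[0,k^{-1/2}]$. This changes $\varphi$ by $O(k^{-1/4})$ in norm. The expectation of $-\partial_t^2+t^2$ in the new function is $O(k^{1/2})$. Therefore
$$\mathrm{dist}\big(\varphi,\ \mathrm{span}\{h_0,\dots,h_k\}\big)\le Ck^{-1/4}=C/\ell.\tag{2.5}$$

Set $\theta_n=\pi/2$ for $n\le k$, and $\theta_n=\frac\pi2(2-n/k)$ for $k\le n\le2k$. In a given channel, write $b_n=B_j(h_n)$ and $b_n'=B_j'(h_n)$. Let $R_Q$ be the product of the commuting operators
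$$\cos(\theta_n/2)+\sin(\theta_n/2)\,b_nb_n'$$
over $n<2k$ and all channels in $Q$. There are at most $2m\ell^{d+4}$ factors, and $\|h_n'\|_2+\|h_n\|_1=O(k^{1/2})$. So $R_Q$ has the required size. It satisfies
$$R_Q^*b_nR_Q=\cos\theta_n\,b_n+\sin\theta_n\,b_n',\qquad R_Q^*b_n'R_Q=\cos\theta_n\,b_n'-\sin\theta_n\,b_n .$$

By (2.5), conjugation by $R_Q$ sends $\gamma_j$ to $\gamma_j'$ and $\gamma_j'$ to $-\gamma_j$, up to errors of norm $C/\ell$. Each local term is an even polynomial in a bounded number of these operators, with bounded coefficients. If primes denote operators on the second factor, it follows that
$$\|R_Q^*(V_Q+W_Q')R_Q-(V_Q'+W_Q)\|\le C|Q|/\ell.\tag{2.6}$$

Let $c_n=\sqrt{(n+1)/2}$. The recurrence for $h_n'$ gives $i[H_j,b_n]=c_nb_{n+1}-c_{n-1}b_{n-1}$. Thus
$$H_j-\frac i2\sum_{n<2k}c_nb_nb_{n+1}$$
commutes with $R_Q$, and so does its primed version. Furthermore,
$$R_Q^*(b_nb_{n+1}+b_n'b_{n+1}')R_Q=\cos(\theta_{n+1}-\theta_n)\,(b_nb_{n+1}+b_n'b_{n+1}')+\sin(\theta_{n+1}-\theta_n)\,(b_nb_{n+1}'-b_n'b_{n+1}).$$
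The last term has expectation zero in $\psi\otimes\chi$, because $\chi$ has definite parity. In that state we conclude that
$$\big|\langle R_Q^*(H_Q+H_Q')R_Q-(H_Q+H_Q')\rangle\big|\le C|Q|\sum_{n<2k}c_nk^{-2}\le C|Q|/\ell.\tag{2.7}$$

Apart from $H_Q+V_Q$, at most $n_Q$ terms of $H_0+V$ fail to commute with $R_Q$. They contribute at most $2n_Q$ to $\Delta$. Finally,
$$H_Q+V_Q\ \le\ (H_Q+H_Q')+(V_Q+W_Q')-E_Q(W).$$
Conjugate this inequality by $R_Q$, apply (2.6) and (2.7), and subtract $\langle\psi,(H_Q+V_Q)\psi\rangle$. ∎

**Proof of Lemma 2.2** Put $V(t)=0$ outside $[0,L]$. Let $U(t)$ be the propagator from $0$ to $t$, and let $\alpha_t(A)=U(t)^*AU(t)$. We work in $L^2(\mathbb R;\mathcal H\otimes\mathcal H_Q)$ with
$$K=-i\frac d{dt},\qquad\Psi(t)=\varrho(t)\,\psi(0)\otimes\chi,\qquad\nu=1/q,\qquad\Pi=\mathbf 1(K\le-3\nu).$$
Then $\|\Psi\|=1$, $\|K\Psi\|=\pi/L$, and $\langle\Psi,K\Psi\rangle=0$.

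Let $\mathbf R$ be multiplication by $\alpha_t(R)$. The integral in the lemma equals $\langle\mathbf R\Psi,K\mathbf R\Psi\rangle$. By (2.2), $\|K\mathbf R\Psi\|\le Cq^2$, so the integral is at least $-3\nu-Cq^2\|\Pi\mathbf R\Psi\|$. It suffices to prove
$$\|\Pi\mathbf R\Psi\|\le Cq^{-3}.\tag{2.8}$$

*Step 1: We express $\mathbf R$ through outgoing and incoming fields.*

Let $n=6q$ and $\beta=q^{-6}/(n+1)$. Let $f$ be the convolution of $n+1$ copies of the uniform probability density on $[0,\beta]$. It is supported in $[0,q^{-6}]$, and for $k\le n$,
$$\|f^{(k)}\|_1\le(2/\beta)^k,\qquad\|f^{(k)}\|_2\le(2/\beta)^k\beta^{-1/2}.$$

Put $t_i=(p-i)q^{-6}$ and $\tau=q^{-5}$, so that $0\le t_i\le\tau$ for $0\le i\le p$. In the $i$-th factor of $\mathbf R$, replace $\alpha_t(B_{j_i}(g_i))$ by
$$\int f(\sigma-t_i)\,\alpha_{t+\sigma}(B_{j_i}(g_i))\,d\sigma.\tag{2.9}$$
The factor changes by at most $Cq\tau$. It becomes an average of unitaries, so its norm is at most one. Hence $\mathbf R$ changes by at most $Cq^2\tau=Cq^{-3}$.

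By Lemma 3.1, the operator (2.9) equals
$$q^4\big(B^{\rm in}_{j_i}((u_i)_t)+B^{\rm out}_{j_i}((w_i)_t)\big),$$
where, for large $q$ and $k\le n$,
$$\operatorname{supp}u_i\subset[t_i,\infty),\qquad\operatorname{supp}w_i\subset(-\infty,t_{i-1}],$$
$$\|u_i^{(k)}\|\le q^{8k},\qquad\|w_i\|\le1,\qquad\|\hat u_i\|_\infty\le1,\qquad\|\hat w_i\|_\infty\le1 .$$

Expand the product into $3^p$ terms. If $i<i'$, then $t_{i'-1}\le t_i$. By Lemma 3.1, the incoming field of factor $i$ then anticommutes with the outgoing field of factor $i'$. We can therefore move all incoming fields to the right. The primed fields anticommute with both kinds and commute with $K$, so we move them to the left.

Since $(3q^4)^p\le q^{5q}$, inequality (2.8) follows from
$$\|\Pi\,\mathbf Y\mathbf X\Psi\|\le2q^{-6q}.\tag{2.10}$$
Here $\mathbf X$ is multiplication by a product $X(t)$ of at most $q$ of the fields $B^{\rm in}_{j_i}((u_i)_t)$, and $\mathbf Y$ is a similar product of outgoing fields. They satisfy
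$$\|\mathbf Y\|\le1,\qquad\|X^{(k)}(t)\|\le q^{9k}\quad\text{for } k\le n.\tag{2.11}$$
The operator $\mathbf X_\sigma=e^{i\sigma K}\mathbf Xe^{-i\sigma K}$ is multiplication by $X(t+\sigma)$. Thus, with a sign that does not depend on $\sigma$,
$$\mathbf Y\mathbf X_\sigma=\pm\,\mathbf X_\sigma\mathbf Y\qquad\text{for }\sigma\ge\tau.\tag{2.12}$$

*Step 2: Neither $\mathbf X$ nor $\mathbf Y$ alone can lower the energy.*

With $\delta=L^{-1/10}$, we claim that
$$\|\mathbf 1(K<-\nu)\,\mathbf X\Psi\|\le\delta,\qquad\|\mathbf 1(K<-\nu)\,\mathbf Y\Psi\|\le\delta.\tag{2.13}$$

Let $\mathbf a$ be multiplication by $a_j(e^{it\omega}\hat u)$, where $u=u_i$ and $j=j_i$. Split $\hat u$ at $\omega_0=L^{-1/4}$. The low frequency part of $\mathbf a$ has norm at most $\omega_0^{1/2}$. By Plancherel's theorem and (2.3), the high frequency part applied to $\Psi$ has squared norm at most
$$\frac{4\pi}L\int_{\omega_0}^\infty\|a_j(\omega)\psi(0)\|^2\,d\omega\ \le\ \frac{4\pi\sqrt L}{L\,\omega_0}.$$
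So $\|\mathbf a\Psi\|\le CL^{-1/8}$.

Wick ordering writes $\mathbf X$ as a sum of at most $(q+1)^q$ terms. The contractions do not depend on $t$, and every factor has norm at most one. Each term that contains an annihilation operator contributes at most $CL^{-1/8}$ to (2.13).

The remaining terms contain only operators $a_j^*(e^{it\omega}\hat u)$. These are bounded analytic functions of $t$ in the upper half-plane, so they preserve the range of $\mathbf 1(K\ge-\nu)$. The vector $\Psi_0=\mathbf 1(|K|\le\nu)\Psi$ lies in this range, and $\|\Psi-\Psi_0\|\le\pi q/L$. The first norm in (2.13) is thus at most
$$(q+1)^q\big(CL^{-1/8}+\pi q/L\big)\le\delta .$$

By (3.1), the outgoing fields are free fields conjugated by the fixed unitary $S(L)$. The vector $S(L)\psi(0)=e^{iLH_0}\psi(L)$ satisfies the bound in (2.3). So the same proof applies to $\mathbf Y$.

*Step 3: The product $\mathbf Y\mathbf X$ cannot lower the energy.*

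We combine commutativity with positivity of the energy, in the manner of the edge of the wedge arguments of quantum field theory [18]. Set
$$\xi=\mathbf 1(K\ge-\nu)\mathbf X\Psi,\qquad\xi'=\mathbf 1(K\ge-\nu)\mathbf Y\Psi,\qquad A=K+\tfrac32\nu,\qquad b=\tfrac12\nu,$$
$$G(\sigma)=\pm\,e^{3i\nu\sigma/2}\,e^{i\sigma K}\,\Pi\,\mathbf X\,e^{-i\sigma K}\xi' .$$
Then $\xi$ is in the range of $\mathbf 1(A\ge b)$. The function $G$ extends analytically to the lower half-plane. For $\operatorname{Im}\sigma=-y\le0$,
$$\|G(\sigma)\|\le e^{3\nu y/2}\,e^{-3\nu y}\,e^{\nu y}=e^{-by}.$$
Apply both sides of (2.12) to $\Psi$ and multiply by $\Pi$. Using (2.13) and $\|e^{-i\sigma K}\Psi-\Psi\|\le\pi\sigma/L$, we obtain
$$\|\Pi\mathbf Ye^{i\sigma A}\xi-G(\sigma)\|\le\delta(2+\sigma)\qquad\text{for }\sigma\ge\tau .$$

We apply Lemma 3.2 with $T=\Pi\mathbf Y$, $M=3q$, and $\Omega=2q^{10}$. For large $q$, we have $\log(b/\delta)\ge q^{30}/20$, and the factor in front of the integral in (3.3) is at most $\exp(5q^{10})$. For $x\le q^{16}$, the integrand is at most $\exp(-cq^{13})$. The integral over $x\ge q^{16}$ is at most $\exp(-cq^{12})$. Hence
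$$\|\Pi\mathbf Y\kappa(A)\xi\|\le\exp(-q^{11}).$$

On the real axis, $|1-\kappa(x)|\le\min\{1,(x/\Omega)^n\}$. By (2.11) and the Leibniz rule,
$$\|A^n\mathbf X\Psi_0\|\le(q^9+5\nu/2)^n\le(2q^9)^n .$$
Since $\|\xi-\mathbf X\Psi_0\|\le2\delta$, we get $\|\xi-\kappa(A)\xi\|\le q^{-6q}+2\delta$. Altogether,
$$\|\Pi\mathbf Y\mathbf X\Psi\|\le\exp(-q^{11})+q^{-6q}+3\delta .$$
This proves (2.10). ∎

### 2.2 Proof of Theorem 1.3

We use an Ising ferromagnet and adapt the quantum Peierls argument of Yin and Lucas [19]. In this section, $C$ depends only on $m$, and $\lambda=\sqrt\Gamma$ is small.

Let $\Lambda$ be a planar square of side $\ell=\lceil2|\log\epsilon|\rceil$, and let $o$ be its upper right corner. Define
$$\sigma_x=i\gamma_{(x,1)}\gamma_{(x,2)},\qquad V(s)=-\tfrac12\sum_{\langle xy\rangle}\sigma_x\sigma_y+s\lambda\,\sigma_o .$$
Assumption 1 holds if we assign each edge to its left or lower endpoint.

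Define commuting spins $\tilde\sigma_x$ in the same way from the $\tilde\gamma_j$ of Lemma 3.3. By that lemma,
$$H(s)=\tilde H+\sum_ew_e,$$
where $\tilde H$ commutes with all $\tilde\sigma_x$. The index $e$ runs over sites and edges. Each $w_e$ has norm at most $C\lambda$ and commutes with the $\tilde\sigma_x$ outside $e$. We put
$$\hat H=H(s)-E(0),\qquad P=\mathbf 1(\hat H\le1/4).$$

*Walls.* A *wall* is the edge boundary of a set $D\subset\Lambda$ such that $D$ and $\Lambda\setminus D$ are non-empty and connected. Its dual edges form a simple path or loop. So at most $C^n$ walls with $n$ edges contain a given edge.

Fix a wall with $n$ edges; necessarily $n\ge2$. Call an edge *broken* if $\tilde\sigma_x\tilde\sigma_y=-1$. Let $\Pi_k$ project onto configurations with at least $k$ broken edges in the wall.

Let $F_D$ be the parity of the channels $(x,1)$ with $x\in D$. It commutes with $H_0$ and reverses the spins in $D$. Since $F_DH(0)F_D\ge E(0)$,
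$$\hat H\ \ge\ H(0)-F_DH(0)F_D-\lambda\ =\ -\sum_{\langle xy\rangle\in\,\text{wall}}\sigma_x\sigma_y-\lambda .$$
For $k\ge3n/4$, it follows that $\Pi_k\hat H\Pi_k\ge\frac{3n}8\Pi_k$.

At most $Cn$ of the $w_e$ change the number of broken edges in the wall, and each changes it by at most $8$. Therefore
$$\tfrac{3n}8\|\Pi_kP\|\le\|\Pi_k\hat HP\|+\|\Pi_k\hat H(1-\Pi_k)P\|\le\tfrac14\|\Pi_kP\|+C\lambda n\,\|\Pi_{k-8}P\| .$$
Iteration gives
$$\|\Pi_nP\|\le(C\lambda)^{1+\lfloor n/32\rfloor},\qquad\|\Pi_{n-8}P\|\le(C\lambda)^{\lfloor n/32\rfloor}.\tag{2.14}$$

*A nearly conserved quantity.* Let $Z=1$ if a path of sites with $\tilde\sigma_x=1$ joins the left and right columns, and let $Z=-1$ otherwise. We claim that
$$\|[H(s),Z]P\|\le e^{-\ell},\qquad\|(\tilde\sigma_o-Z)P\|\le C\lambda.\tag{2.15}$$

The commutator $[w_e,Z]$ vanishes on a configuration unless some change of the spins in $e$ alters $Z$. In that case, by changing spins in $e$ we can reach a configuration with no crossing in which one flip creates a crossing. This configuration has a plus cluster that meets exactly one of the two outer columns and at least $(\ell-1)/2$ columns in all.

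Let $D$ be the component of the cluster's complement that contains the other outer column. Its boundary is a completely broken wall, and it has $n\ge(\ell-1)/2$ edges. Otherwise some row, and some column met by the cluster, would contain no edge of the wall. That row would lie in $D$ and that column outside $D$, which is impossible.

The original configuration breaks at least $n-8$ edges of this wall. Summing (2.14) over $e$ and over all such walls proves the first bound in (2.15), for small $\lambda$ and large $\ell$.

If $\tilde\sigma_o\ne Z$, the cluster of $o$ misses either a plus crossing or the left column. So a completely broken wall separates $o$ from a connected set that meets all columns or all rows. If the wall has $n$ edges, it comes within distance $n+1$ of $o$. Otherwise a full row and a full column would lie on the same side as $o$. Summing (2.14) over these walls proves the second bound.

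*The dynamics.* Choose a unit vector $\psi_0$ in the range of $\mathbf 1(H(0)\le E(0)+\epsilon')$, with any $0<\epsilon'\le\epsilon\le\lambda$. Since $F_\Lambda$ commutes with $H(0)$, we may assume $\langle\psi_0,\sigma_o\psi_0\rangle\ge0$.

Let $g$ be a smooth function with values in $[0,1]$ that equals $1$ on $[-1/8,1/8]$ and vanishes outside $[-1/4,1/4]$. Put $\mathcal G=g(\hat H)$. Then $\mathcal G=P\mathcal G$, and Duhamel's formula gives $\|\dot{\mathcal G}\|\le C\lambda$. By (2.15),
$$\Big|\frac d{ds}\langle\mathcal GZ\mathcal G\rangle\Big|\le e^{-\ell}/\epsilon+C\lambda\le C\lambda .$$

We have $\hat H\ge-\lambda$, and (2.4) gives $\langle\hat H\rangle\le2\lambda$. Thus $\|(1-\mathcal G)\psi_\epsilon(s)\|\le C\lambda^{1/2}$. With (2.15), this yields $|\langle\sigma_o\rangle-\langle\mathcal GZ\mathcal G\rangle|\le C\lambda^{1/2}$. Hence $\langle\sigma_o\rangle\ge-1/4$ for all $s$, and (2.4) implies
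$$\langle H(1)\rangle\ge E(0)-\lambda/4 .$$

On the other hand, let $\phi=\frac12(1-Z)F_\Lambda\psi_0$. By (2.15) at $s=0$,
$$\|\phi\|^2\ge\tfrac13,\qquad\|(H(0)-E(0))\phi\|\le2\epsilon,\qquad\|(\sigma_o+1)\phi\|\le C\lambda .$$
Using $\phi$ as a trial vector, we find $E(1)\le E(0)-3\lambda/4$ for small $\epsilon$. So $\mathcal E(1)\ge\lambda/(2\ell^2)$. ∎

## 3 Appendix

The first lemma is a version of the input-output relation of Gardiner and Collett [9], combined with the Lax–Phillips decomposition [16]. We use the notation of the proof of Lemma 2.2. Define
$$Jf=f-\sqrt{2\Gamma}\,\varphi*f,\qquad S(t)=e^{itH_0}U(t),$$
$$B_j^{\rm in}(f)=B_j(f),\qquad B_j^{\rm out}(f)=S(L)^*B_j(Jf)\,S(L).\tag{3.1}$$
The Fourier multiplier of $J$ is $(i\omega-\Gamma)/(i\omega+\Gamma)$, which has modulus one.

**Lemma 3.1**

1. *If $\operatorname{supp}w\subset(-\infty,t]$ and $\operatorname{supp}u\subset[t,\infty)$ for some $t$, then $B_j^{\rm in}(u)$ and $B_k^{\rm out}(w)$ anticommute for all $j$ and $k$.*

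2. *Every real $g\in L^2\cap L^1$ is an orthogonal sum $g=g_++c_g\varphi+Jg_-$, with $g_\pm$ supported in $\{\pm t\ge0\}$ and $\|\hat g_\pm\|_\infty\le C(\|g\|_1+\|g\|_2)$. For real bounded $f$ of compact support,*
$$\int f(\sigma)\,\alpha_{t+\sigma}(B_j(g))\,d\sigma=B_j^{\rm in}(u_t)+B_j^{\rm out}(w_t),$$
*where*
$$u=f*g_++\frac{c_g}{\sqrt{2\Gamma}}\,f,\qquad w=f*g_--\frac{c_g}{\sqrt{2\Gamma}}\,f .$$

**Proof** The unitary $S(t)$ equals $1$ for $t\le0$ and is constant for $t\ge L$. Its generator is an even polynomial in the $B_j(\varphi_t)$. The generator therefore commutes with $B_j(f)$ whenever $f\perp\varphi_t$.

If $u$ is supported in $[t,\infty)$, then $u\perp\varphi_{t'}$ for all $t'\le t$. A Fourier transform shows that $(J^*\varphi)(t)=-\varphi(-t)$. So if $w$ is supported in $(-\infty,t]$, then $Jw\perp\varphi_{t'}$ for all $t'\ge t$. For such $u$ and $w$, we conclude that
$$B_j^{\rm in}(u)=S(t)^*B_j(u)S(t),\qquad B_j^{\rm out}(w)=S(t)^*B_j(Jw)S(t).\tag{3.2}$$
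Since $Jw$ is supported in $(-\infty,t]$, it is orthogonal to $u$. This proves part 1.

Let $g_+=g\,\mathbf 1(t>0)$, $c_g=\langle\varphi,g\rangle$, and $g_0=g-g_+-c_g\varphi$. Put $g_-=J^*g_0$. For $t>0$,
$$g_-(t)=-\sqrt{2\Gamma}\,e^{-\Gamma t}\langle\varphi,g_0\rangle=0 .$$
The Fourier bounds follow from $|\hat g_-|=|\hat g_0|$. Since $\alpha_t(B_j(g))=S(t)^*B_j(g_t)S(t)$, equation (3.2) gives
$$\alpha_t(B_j(g))=B_j^{\rm in}((g_+)_t)+c_g\,\alpha_t(\gamma_j)+B_j^{\rm out}((g_-)_t).$$

It remains to prove
$$B_j^{\rm in}(f)-B_j^{\rm out}(f)=\sqrt{2\Gamma}\int f(t)\,\alpha_t(\gamma_j)\,dt .$$
Cut $f$ into $O(1/h)$ pieces supported in intervals $[t',t'+h]$. Each piece $f_0$ has norm $O(h^{1/2})$, and $S$ is Lipschitz in norm. By (3.2), both sides of the identity for $f_0$ equal
$$S(t')^*B_j(f_0-Jf_0)S(t')+O(h^{3/2}).$$
Sum over the pieces and let $h\to0$ with $\Lambda$ fixed. ∎

The next lemma is a quantitative form of the uniqueness theorem of F. and M. Riesz. Its proof uses Carleman's transform and the two constants theorem.

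**Lemma 3.2** *Let $0<\delta<b\le1$ and $0\le\tau\le1$. Let $A$ be self-adjoint, let $\xi$ be in the range of $\mathbf 1(A\ge b)$, and suppose $\|\xi\|\le1$ and $\|T\|\le1$. Let $G$ be continuous on the closed lower half-plane and analytic inside, with $\|G(\sigma)\|\le e^{-b|\operatorname{Im}\sigma|}$. Suppose*
$$\|Te^{i\sigma A}\xi-G(\sigma)\|\le\delta(2+\sigma)\qquad\text{for }\sigma\ge\tau .$$
*For $\Omega>0$ and $M\in\mathbb N$, put $\kappa(z)=1-(1-e^{-z^2/\Omega^2})^M$. Then, with absolute constants,*
$$\|T\kappa(A)\xi\|\le\frac{C\,2^M}b\,e^{\tau^2\Omega^2}\int_0^\infty e^{-x^2/(4\Omega^2)}\Big(\frac\delta b\Big)^{cb/(b+x)}dx.\tag{3.3}$$

**Proof** For $\operatorname{Im}z<0$, define
$$\Phi_1(z)=i\int_0^\infty e^{-iz\sigma}\,Te^{i(\sigma+\tau)A}\xi\,d\sigma,\qquad\Phi_2(z)=i\int_0^\infty e^{-iz\sigma}\,G(\sigma+\tau)\,d\sigma .$$
Then $\Phi_1(z)=T(z-A)^{-1}e^{i\tau A}\xi$, which is analytic off $[b,\infty)$. By rotating the ray of integration through the lower half-plane, we continue $\Phi_2$ to the complement of $(-\infty,-b]$. Each function is bounded by the reciprocal of the distance to its cut.

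On the domain of points farther than $b/4$ from both cuts, the function
$$v(z)=-\log\big(b\,\|\Phi_1(z)-\Phi_2(z)\|/8\big)$$
is non-negative and superharmonic. For $\operatorname{Im}z\le-b$, the hypothesis gives $\|\Phi_1-\Phi_2\|\le4\delta/b^2$, so $v\ge\log(b/\delta)$ there.

Let $\mathcal C$ be the positively oriented boundary of the sector $|\arg z|<\pi/8$. It lies in this domain. After scaling by $b$, the two constants theorem gives $v\ge c\log(b/\delta)$ on $\mathcal C\cap\{|z|\le10b\}$ and on the segment $[-b,b]+ib$.

In the half-plane $\operatorname{Im}z>b$, that segment has harmonic measure at least $cb/|z|$ from each remaining point $z$ of the upper ray. The remaining points of the lower ray have $\operatorname{Im}z\le-b$. Hence
$$\|\Phi_1(z)-\Phi_2(z)\|\le\frac8b\Big(\frac\delta b\Big)^{cb/(b+|z|)}\qquad\text{for } z\in\mathcal C .$$

In the closed sector, $|\kappa(z)|\le2^Me^{-|z|^2/(2\Omega^2)}$, while $\Phi_2$ is bounded and analytic. By Cauchy's theorem,
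$$T\kappa(A)\xi=\frac1{2\pi i}\int_{\mathcal C}\kappa(z)\,e^{-i\tau z}\,\big(\Phi_1(z)-\Phi_2(z)\big)\,dz .$$
The inequality $\tau x\le x^2/(4\Omega^2)+\tau^2\Omega^2$ now yields (3.3). ∎

The last lemma separates the lattice from the reservoirs when $\Gamma$ is small.

**Lemma 3.3** *Let $\Gamma\le1$. There exist Majorana operators $\tilde\gamma_j=B_j(\tilde\varphi)$ and even self-adjoint operators $T_j$ acting in channel $j$, such that $H_0-\sum_jT_j$ commutes with every $\tilde\gamma_j$ and*
$$\|\gamma_j-\tilde\gamma_j\|+\|T_j\|\le C_1\sqrt\Gamma .$$
*Moreover, $E(V)\le\min\sigma(V)+C_1\sqrt\Gamma\,N$ for all $V\in\mathcal V$. The constant $C_1$ depends only on $d$, $m$, and $r$.*

**Proof** Extend $\varphi$ from the negative axis by a linear function that falls to zero on $[0,1]$, and normalize. The result $\tilde\varphi$ satisfies $\|\varphi-\tilde\varphi\|+\|\tilde\varphi'\|=O(\sqrt\Gamma)$ and $\tilde\varphi\perp\tilde\varphi'$. Put $T_j=-\frac i2B_j(\tilde\varphi)B_j(\tilde\varphi')$. Then
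$$i[T_j,\tilde\gamma_j]=-B_j(\tilde\varphi')=i[H_0,\tilde\gamma_j],$$
which proves the first assertion.

Let $H_\perp=H_0-\sum_jT_j$, and obtain $\tilde V$ from $V$ by replacing each $\gamma_j$ by $\tilde\gamma_j$. Then $\sigma(\tilde V)=\sigma(V)$. Both $\|H_0+V-H_\perp-\tilde V\|$ and $|\inf\sigma(H_\perp)|$ are $O(\sqrt\Gamma N)$.

Every non-zero spectral subspace of $H_\perp$ carries a representation of the Clifford algebra of the $\tilde\gamma_j$. Such a representation is faithful on the even subalgebra, so the subspace contains a ground state of $\tilde V$. Therefore
$$\inf\sigma(H_\perp+\tilde V)=\inf\sigma(H_\perp)+\min\sigma(V),$$
and the second assertion follows. ∎
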